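\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\he}{\widehat{\varepsilon}}
\newcommand{\oL}{\overline{L}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\MC}{\operatorname{MC}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
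\title{A Kuranishi theorem for generalized complex manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct Kuranishi families for compact domains in generalized complex manifolds whose Lie algebroid is $2$- and $3$-convex. The family is holomorphic, its base is a finite-dimensional analytic space, and it lives on a neighbourhood of the domain. Every nearby generalized complex structure on the domain embeds into one of its members, smoothly up to the boundary. No cohomology group is assumed to vanish, and the type may jump anywhere. As applications we obtain a generalized complex version of Hamilton's stability theorem, a filling theorem and a neighbourhood theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By Kuranishi's theorem \cite{Ku}, all small deformations of a closed complex manifold occur in one holomorphic family over a finite-dimensional analytic space. Gualtieri \cite{Gu} proved the same for generalized complex structures (see \cite{CP} for recent work on other Courant algebroids). The construction works because Green's operator recovers the derivative that is lost in the Maurer--Cartan equation. On a manifold with boundary the Neumann operator fails to do this. Hamilton \cite{Ha} overcame the loss for complex manifolds with suitably convex boundary and $H^1(M,TM)=0$: every small deformation then comes from moving $M$ in an ambient manifold. Gong and Shi \cite{GS} proved a version with finite smoothness under the same vanishing hypothesis. For complex manifolds without that hypothesis, Kiremidjian \cite{Ki} constructed a Banach analytic family under curvature assumptions, and Bingener and Kosarew \cite{BK} constructed versal deformations of germs along exceptional sets.

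For generalized complex manifolds with boundary, the linear theory is due to van der Leer Dur\'an \cite{vL}. He defined $q$-convexity for elliptic Lie algebroids and proved Hodge decompositions with uniform estimates. Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCL} used this to give conditions under which a structure near a holomorphic Poisson structure is again holomorphic Poisson, extending Bailey's local theorem \cite{Ba}. These results do not describe the moduli of the nearby structures.

\medskip
In this paper we prove the Kuranishi theorem in that setting (Thm.\ref{main}). The only hypothesis is convexity in the two degrees that carry the deformations and the obstructions.

The main difficulty is to obtain a holomorphic family. A Newton scheme would use the Neumann operators of the deformed structures, and these do not depend holomorphically on the deformation. We proceed differently. We first show that holomorphic families, even with infinite-dimensional singular parameter spaces, extend across the boundary by a fixed amount. Extending and then restricting gives a holomorphic self-map of a Banach space with compact derivative. After finitely many parameters are added to compensate for the infinite-dimensional automorphism group, its fixed points contain the formal versal deformation to every order. They form a finite-dimensional family, and Artin's approximation theorem extracts from it a family whose failure to be integrable is bounded by the harmonic obstruction. That bound makes a Nash--Moser iteration converge, although the base may be singular.

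The extension uses the bumps of Andreotti and Grauert \cite{AG}, and the elimination in its local step is modelled on \cite{Ba,BCL}. Obtaining finite-dimensionality from a compact restriction map is an idea of Douady \cite{Do} and Forster and Knorr \cite{FK}.

\medskip
\noindent\textbf{Organization:} Section 1 fixes notation, states the main result and gives applications. Section 2 contains the linear theory and the local models at boundary points. Section 3 extends families across the boundary. Section 4 proves the main result.

\section{Generalized complex structures}

\subsection{Deformations and symmetries}

Let $X$ be a connected manifold of dimension $2n$ with a closed real three-form $H$. The bundle $\T X=TX\oplus T^*X$ carries its natural pairing and the bracket
\[
\llbracket Y+\alpha,Z+\beta\rrbracket=[Y,Z]+\mathcal L_Y\beta-\iota_Zd\alpha-\iota_Z\iota_YH .
\]
A \textsl{Dirac structure} is an involutive Lagrangian subbundle $L\subset\T X_\C$. It is \textsl{generalized complex} if $L\cap\oL=0$. In that case $L$ is an elliptic Lie algebroid, with anchor $\rho$, and $L^*\cong\oL$. The \textsl{type} $\dim\ker\rho$ is upper semicontinuous and has constant parity.

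We write $\A^q(Z)=C^\infty(Z,\Lambda^q\oL)$, denote the Lie algebroid differential by $d$, and denote its cohomology by $H^q(Z)$. If $Z$ has a boundary, sections are smooth up to the boundary.

The Lagrangian subbundles near $L$ are the graphs $L_\ve=\{u+\iota_u\ve\}$ with $\ve\in\A^2$. Put
\[
\MC(\ve)=d\ve+\tfrac12[\ve,\ve],\qquad d_\ve=d+[\ve,\cdot].
\]
Then $\MC(\ve)$ is the tensor that measures the failure of $L_\ve$ to be involutive. If it vanishes, we call $\ve$ \textsl{integrable}, and $d_\ve$ is the differential of $L_\ve$ \cite{LWX,Gu}. The same holds with any Dirac complement in place of $\oL$.

A \textsl{symmetry} is a pair $F=(f,B)$, where $f$ is a codimension zero embedding and $B$ a two-form with $dB=H-f^*H$. It acts by
\[
F^*L'=\{Y+f^*\alpha+\iota_YB\mid f_*Y+\alpha\in L'\},
\]
and we define $F^*\ve$ by $F^*L_\ve=L_{F^*\ve}$. Fix a Riemannian metric. For a small section $\xi=Y+\alpha$ of $\T X$, set $\Phi(x,\tau)=\exp_x(-\tau Y)$ and
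\begin{equation}\label{Fxi}
F_\xi=\Big(\Phi(\cdot,1),\ d\alpha-\int_0^1\iota_{\del_\tau}\Phi^*H\,d\tau\Big).
\end{equation}
Symmetries of this form are called \textsl{exact}. Changing the homotopy $\Phi$ changes the integral by an exact form, so exactness is independent of the metric and is preserved by composition.

The generator of $F_{\tau\xi}^*$ is $-\llbracket\xi,\cdot\rrbracket$. Hence, if $\xi=u+\Xi$ with $u\in L_\ve$ and $\Xi\in\oL$,
\begin{equation}\label{var}
\tfrac{d}{d\tau}\big|_{0}F_{\tau\xi}^*\ve=d_\ve\Xi+\ell(u,\MC(\ve)),
\end{equation}
where $\ell$ is a bilinear bundle map. Differentiating (\ref{Fxi}) with Cartan's formula also gives
\begin{equation}\label{chain}
F_{\xi+\tau\dot\xi}=F_\xi\circ F_{\tau\Lambda\dot\xi}+O(\tau^2).
\end{equation}
Here $\Lambda$ is a bundle automorphism that depends smoothly on the $1$-jet of $\xi$ and is the identity for $\xi=0$.

\subsection{Convexity}

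Let $M=\{r\le0\}\subset X$ be a compact connected domain with non-empty smooth boundary, and put $M_s=\{r\le s\}$. We recall the terminology of \cite{vL}. A point $x\in\del M$ is \textsl{elliptic} if $\rho(L_x)\cap\overline{\rho(L_x)}$ is transverse to $\del M$. At the other points, the expression $-i[\rho(u),\overline{\rho(v)}]$ defines a Hermitian \textsl{Levi form} on the $(2n-1)$-dimensional space $\CR_x=\rho^{-1}(T_x\del M_\C)$. It takes values in the line $T_x\del M_\C/(\rho\,\CR_x+\overline{\rho\,\CR_x})$, which is oriented using the outward normal. The domain is \textsl{$q$-convex} if each Levi form has at least $2n-q$ positive or at least $q+1$ negative eigenvalues.

Thus $M$ is $2$- and $3$-convex exactly when each boundary point is of one of three kinds:
\begin{itemize}
\item[(E)] elliptic;
\item[($+$)] non-elliptic, with at least $2n-2$ positive eigenvalues;
\item[($-$)] non-elliptic, with at least $4$ negative eigenvalues.
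\end{itemize}

\begin{rem}\label{hess}
Let $L'\subset L$ be an elliptic subalgebroid with injective anchor, whose image is spanned by constant vector fields in some chart. By the definition, the Levi form restricts on $L'\cap\CR_x$ to the Hessian $(u,v)\mapsto\rho(u)\overline{\rho(v)}\,r$. If $\rho(L')$ is a complex structure, this is the classical Levi form.
\end{rem}

\begin{ex}\label{exconc}
If $L$ is symplectic near $\del M$, all boundary points are elliptic. If $L$ is holomorphic Poisson and the classical Levi form of $\del M$ has at least four negative eigenvalues everywhere, then all boundary points are of kind (E) or ($-$), whatever the Poisson structure is. This applies to the disc bundle of a positive line bundle over a compact complex manifold of dimension at least four.
\end{ex}

\subsection{The main result}

\begin{thm}\label{main}
Let $L$ be a generalized complex structure on $X$, and let $M\subset X$ be $2$- and $3$-convex. There are a neighbourhood $X'$ of $M$ and holomorphic maps
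\[
t\mapsto\ve_t\in\A^2(X'),\qquad t\mapsto\kappa(t)\in H^3(M),
\]
defined on a ball in the finite-dimensional space $H^2(M)$, with $\ve_0=0$ and $\kappa(t)=O(|t|^2)$, such that the following holds.
\begin{itemize}
\item[1)] $\ve_t$ is integrable if and only if $t$ lies in the analytic space $K=\kappa^{-1}(0)$.
\item[2)] The Kodaira--Spencer map is the identity, and the family over $K$ is formally semi-universal for deformations of the germ of $L$ along $M$.
\item[3)] For every integrable $\ve$ in a $C^\infty$-neighbourhood of $0\in\A^2(M)$, there are $t\in K$ and an exact symmetry $F:M\to X'$, smooth up to the boundary, with $\ve=F^*\ve_t$. As $\ve\to0$, one can take $t\to0$ and $F$ tending to the inclusion.
\end{itemize}
\end{thm}

\begin{rem}
Some convexity is needed: a ball in $\C^n$ with $n\ge2$ has infinite-dimensional $H^2$, because of its holomorphic bivectors. We do not know whether $2$-convexity alone suffices. The missing case is a Levi form with exactly three negative eigenvalues. Part 3) concerns individual structures, as in \cite{Ku,Ha}; we make no claim of holomorphic dependence of $t$ on $\ve$.
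\end{rem}

\subsection{Applications}

The first application is immediate from part 3).

\begin{cor}\label{stable}
Let $M$ be $2$- and $3$-convex. Every generalized complex structure on $M$ close to $L$ extends across $\del M$. If $H^2(M)=0$, each such structure is the pull-back of $L$ by an exact symmetry $M\to X$.
\end{cor}

\subsubsection*{Filling holes}

By \cite{Ba}, every point has a chart in which $L$ is equivalent to the product of a holomorphic Poisson structure on $\C^k$ and the standard symplectic structure on $\C^{n-k}$.

\begin{prop}
Let $X$ be a closed generalized complex manifold with $n\ge5$, and let $M$ be the complement of an open round ball in such a chart. Then every generalized complex structure on $M$ close to $L$ embeds in a generalized complex deformation of $X$.
\end{prop}
\begin{proof}
In the chart, $T^{0,1}\C^n$ lifts to a subalgebroid of $L$. So $M$ is $2$- and $3$-convex by Rem.\ref{hess}. The complex of forms supported in the closed ball is filtered by shifted Dolbeault complexes with the same support condition. These are exact in degrees $\le3$, by Hartogs' theorem and the vanishing of $H^{0,1}$ and $H^{0,2}$ on a shell \cite{Sh}. Hence $H^q(X)\to H^q(M)$ is bijective for $q=2$ and injective for $q=3$.

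Kuranishi's construction on $X$ \cite{Gu} gives a family with $\MC(\ve_t)=\kappa_X(t)+O(|t||\kappa_X(t)|)$, where $\kappa_X(t)$ is harmonic. This family therefore satisfies the hypotheses of Prop.\ref{complete} below.
\end{proof}

\begin{ex}
For the complement of a ball in $\mathbb{CP}^n$, $n\ge5$, the space $K$ is the cone of holomorphic Poisson bivectors on $\mathbb{CP}^n$. Every small deformation of this domain embeds in a Poisson projective space.
\end{ex}

\subsubsection*{Neighbourhoods of submanifolds}

Let $X$ be the total space of a vector bundle over a closed manifold $Y$, with $H=0$, and let $m_\tau$ be multiplication by $\tau$. Say that a generalized complex structure $L'$ near $Y$ is \textsl{modelled on} $L$ if $m_\tau^*L'\to L$ smoothly on compact sets as $\tau\to0$.

\begin{prop}
Suppose that $Y$ has a $2$- and $3$-convex neighbourhood $M$ for $L$. Then every structure modelled on $L$ embeds, near $Y$, in a member of one finite-dimensional holomorphic family. If $H^2(M)=0$, it embeds in $(X,L)$.
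\end{prop}
\begin{proof}
Apply Thm.\ref{main} to $m_\tau^*L'|_M$ for small $\tau$.
\end{proof}

These embeddings are smooth. As remarked in \cite{vL}, the Moser argument given there yields only $C^1$ maps for generalized complex structures.

\section{Linear theory and local models}

From now on $M$ is $2$- and $3$-convex. We write $\|\cdot\|_l$ for Sobolev norms, $\|\cdot\|=\|\cdot\|_0$, and $\|\cdot\|_\del$ for the $L^2$-norm on the boundary. The constant $C$ may change from line to line.

\subsection{Uniform estimates}

We use the following results of \cite{vL}. Let $d$ be the differential of a $q$-convex elliptic Lie algebroid on a compact manifold with boundary. Let $d'$ range over the Lie algebroid differentials in a small $C^\infty$-neighbourhood of $d$.
\begin{itemize}
\item[(a)] Smooth $q$-forms $\varphi\in\operatorname{Dom}(d'^*)$ satisfy $\|\varphi\|_\del\le C(\|d'\varphi\|+\|d'^*\varphi\|+\|\varphi\|)$. A sequence on which the right-hand side is bounded has an $L^2$-convergent subsequence, even if $d'$ varies.
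\item[(b)] The Neumann Laplacian $\square'$ has compact resolvent. If $\square'\varphi$ is smooth then so is $\varphi$, and $\|\varphi\|_{l+1}\le C_l(\|\square'\varphi\|_l+\|\varphi\|)$ for $l\ge2$. Each $C_l$ depends on finitely many derivatives of $d'$.
\item[(c)] The Hodge decomposition holds in degree $q$, and the harmonic forms represent the cohomology.
\end{itemize}
Let $\pi_q$ be the harmonic projection of $d$. We identify $H^q(M)$ with the harmonic forms for $q=2,3$.

\begin{lem}\label{coercive}
For $d'$ close to $d$ and smooth $\varphi\in\operatorname{Dom}(d'^*)$ of degree $q$,
\[
\|\varphi\|+\|\varphi\|_\del\le C(\|d'\varphi\|+\|d'^*\varphi\|+\|\pi_q\varphi\|).
\]
In particular, $\dim H^q(d')\le\dim H^q(d)$.
\end{lem}
\begin{proof}
By (a) it suffices to bound $\|\varphi\|$. If this fails, there are $d_j\to d$ and unit vectors $\varphi_j$ for which the right-hand side tends to zero. By (a), a subsequence converges to a unit vector $\varphi$. It is weakly $d$-closed and orthogonal to the exact and the harmonic forms. Weak and strong extensions of $d$ agree by Friedrichs' lemma, so (c) gives $\varphi=0$, a contradiction.
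\end{proof}

We also need the Dirichlet problem for $\Delta=dd^*+d^*d$ on a compact connected domain with non-empty boundary. It is uniquely solvable in H\"older spaces. Indeed, $\Delta$ has positive scalar symbol. A solution of the homogeneous problem satisfies $d\varphi=d^*\varphi=0$, so its Cauchy data vanish, and it is zero by unique continuation.

\subsection{Local models}

\begin{lem}
In proving Thm.\ref{main}, we may assume that $X$, $H$, $L$ and the metrics are real analytic.
\end{lem}
\begin{proof}
Choose an analytic structure and an analytic metric, and make $H$ analytic by a $B$-field transform. Let $L'$ be an analytic almost generalized complex structure close to $L$ on a compact neighbourhood $Z$ of $M$, with differential $d'$. For real $\xi$, write $F_\xi^*L$ as the graph of $e$ over $L'$, and let $\Xi$ be the $\overline{L'}$-component of $\xi$. Consider the problem
\[
d'^*e+d'd'^*\Xi=0,\qquad\xi|_{\del Z}=0 .
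\]
At $L'=L$ and $\xi=0$, its linearization is the Dirichlet Laplacian. So it has a small solution for $L'$ close to $L$, and the solution is smooth by elliptic regularity.

Put $\phi=d'^*\Xi$. The integrability of the graph of $e$, together with $d'^*e+d'\phi=0$, is an analytic first order system for $(e,\phi)$ with injective symbol. Hence $e$ is analytic in the interior \cite{Mo}. Replace $L$ by $F_\xi^*L$, and $M$ by its preimage.
\end{proof}

Let $W$ be a complexification of $X$. All the data except $r$ extend holomorphically to $W$.

\begin{lem}\label{models}
Near $x\in\del M$ there are holomorphic coordinates $(z,w)\in\C^N\times\C^a$ on $W$ and a holomorphic $B$-field transform after which $H=0$ and $L=T\C^a\oplus D$, for a holomorphic Dirac structure $D$ on $\C^N$. According to the kind of $x$, we can arrange the following.
\begin{itemize}
\item[\rm(E)] $a=1$, $X$ is the real locus, and $\del r/\del w>0$.
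\item[$(+)$] $N=1$, $D=T^*\C$, $w=(w_0,u)$ and $X=\{w_0=\bar z,\ u\text{ real}\}$. For some $c$, the function $r+cr^2$ is strictly convex in $(z,u)$.
\item[$(-)$] If $n\ge5$: $N=a=n$, $X=\{w=\bar z\}$ and $z=(z',\zeta)\in\C^4\times\C^{n-4}$. There is a product of balls $U\times U'$ around $x$ such that, near its closure, $r(\cdot,\zeta)$ is strictly concave and $\{r(\cdot,\zeta)\ge0\}$ is a compact subset of $U$ with non-empty interior.
\end{itemize}
\end{lem}
\begin{proof}
Make $H=0$ locally. A section of $L$ with non-zero anchor has the form $\del_w+\alpha$ in suitable coordinates, with $\alpha(\del_w)=0$. The closed form $d\int\alpha\,dw$ has contraction $\alpha$ with $\del_w$, so a $B$-field transform removes $\alpha$. Now $L$ contains $\del_w$ and is invariant under its flow, so it splits off $T\C$. By induction, any subspace $L'_x\subset L_x$ on which $\rho$ is injective is the fibre of the factor $T\C^a$ in such a splitting.

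(E) Split off a section whose anchor is a real analytic Hamiltonian vector field transverse to $\del M$.

($+$) The Levi form vanishes on $\ker\rho_x\times\ker\rho_x$, so the type at $x$ is at most one. It is not zero, because $x$ is non-elliptic. Hence the type is one near $x$, and $\ker\rho$ lies in the null space of the Levi form. Take $L'_x$ complementary to $\ker\rho_x$. By Rem.\ref{hess}, the Hessian of $r$ in $u$ is positive definite, and we may assume $d_xr=\operatorname{Re}dz$. Adding to $u$ a real-linear function of $z$ removes the mixed second derivatives. A change $z\mapsto z+c'z^2$ makes the Hessian positive in the direction of $\operatorname{Im}z$. The term $cr^2$ handles the last direction.

($-$) Consider the $n$-planes of $L_x$ that are not contained in $\CR_x$ and that contain a negative definite $4$-plane of $\CR_x$. They form a non-empty open set. The planes with $\rho L'_x\oplus\overline{\rho L'_x}=T_xX_\C$ are dense, since by ellipticity their complement is a proper real algebraic subset. Choose $L'_x$ with both properties. Then $z$ is a complex chart of $X$, and we take for $w$ the holomorphic extension of $\bar z$.

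By Rem.\ref{hess}, after a quadratic change of $z$ the function $r$ equals $\operatorname{Re}z_n$ plus a Hermitian form, up to third order, and this form is negative definite on the $z'$-plane. Tilting this plane slightly in the $z_n$-direction gives the required slices.
\end{proof}

\begin{rem}\label{dummy}
If $n<5$ in case ($-$), apply the proof to the elliptic Dirac structure $L\oplus T\R^{2k}_\C$ on $X\times\R^{2k}$. We use model ($-$) only for the local statements in Prop.\ref{germs} and Lem.\ref{normal}. Both descend to $X$: pull the data back to the product, and restrict the result to the transversal $X\times0$. We will not mention this again.
\end{rem}

\subsection{Cohomology of the germ}

Let $\A^\bullet_M$ be the complex of germs of smooth forms along $M$.

\begin{prop}\label{germs}
The map $H^q(\A_M)\to H^q(M)$ is bijective for $q=2$ and injective for $q=3$. For small $s>0$, the map $H^2(M_s)\to H^2(M)$ is bijective.
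\end{prop}
\begin{proof}
The kernel of the surjection $\A_M\to\A(M)$ is the complex of sections of a complex $\K$ of fine sheaves on $\del M$. We show that its third cohomology vanishes.

At a point of kind (E), $\K$ is exact, by integration in $w$. At a point of kind ($-$), $\K$ is filtered by shifted copies of the corresponding $\delbar$-complex. With four negative Levi eigenvalues, holomorphic functions on $M$ extend locally across $\del M$. Moreover, $\delbar$-closed forms of degree $1$ or $2$ that are smooth up to $\del M$ locally have primitives that are smooth up to $\del M$ \cite{AH}. So $\K$ is exact there in degrees $\le3$. It therefore suffices to make a closed section $\varphi$ of $\K^3$ vanish near the compact set $\Sigma$ of points of kind ($+$).

In model ($+$), a smooth strictly convex compact domain $Z$ has $H^2(Z)=H^3(Z)=0$. To see this, retract each fibre $z=\text{const}$ linearly to the minimum of a strictly convex defining function. This reduces the complex to two copies of the $\delbar$-complex of a closed planar domain, starting in degrees $0$ and $1$.

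Choose functions $\chi_\nu\ge0$ with small supports in such charts and with positive sum on $\Sigma$. For small $s$, put
\begin{equation}\label{bumps}
r_\nu=r-s(\chi_1+\dots+\chi_\nu),\qquad C_\nu=\{r_\nu\le0\}.
\end{equation}
Suppose that $\varphi=0$ on $C_{\nu-1}$. Let $\psi\ge0$ be convex, zero near $\operatorname{supp}\chi_\nu$ and large near the edge of the chart. For $\mu=\nu-1,\nu$, the set $Z_\mu=\{r_\mu+cr_\mu^2+\psi\le0\}$ is strictly convex. Write $\varphi=dv$ on $Z_\nu$, and then $v=du$ on $Z_{\nu-1}$, and extend $u$ smoothly. The form $v-du$ extends by zero to $C_\nu$, and then smoothly to a neighbourhood. Subtracting its differential makes $\varphi$ vanish on $C_\nu$. After the last step, $\varphi$ vanishes near $\Sigma$.

This proves surjectivity for $q=2$ and injectivity for $q=3$. A basis of $H^2(M)$ thus extends to $M_s$ for small $s$. Identifying $M_s$ with $M$ and using Lem.\ref{coercive} gives $\dim H^2(M_s)\le\dim H^2(M)$. So $H^2(M_s)\cong H^2(M)$, and the same holds for the direct limit $H^2(\A_M)$.
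\end{proof}

\section{Extending families across the boundary}

\subsection{Analytic families}

\begin{defn}
Let $\B$ be a complex Banach space and $Z\subset X$ a compact set. An \textsl{analytic family on} $Z$ is a germ of a holomorphic map $b\mapsto\ve(b)$ with $\ve(0)=0$, from $\B$ to the bounded holomorphic sections of $\Lambda^2\oL$ on a neighbourhood of $Z$ in $W$.

Let $A$ be a local Artin $\C$-algebra with maximal ideal $\m$. By Taylor expansion, the family can be evaluated at any $b\in\B\otimes\m$. We call $b$ an \textsl{integrable point} if $\MC(\ve(b))=0$.
\end{defn}

All maps below are defined and holomorphic on a full ball in $\B$, but identities between them are only required at integrable points. This replaces the use of singular Banach analytic spaces.

Formula (\ref{Fxi}) makes sense for complex $\xi$, with $\Phi$ taking values in $W$. If $\ve$ is holomorphic on $W$, then $F_\xi^*\ve\in C^{2,\gamma}$ depends holomorphically on $\ve$ and on $\xi\in C^{3,\gamma}$, where $0<\gamma<1$ is fixed. Over $A$, the $F_\xi$ with $\xi$ a smooth germ along $M$ with coefficients in $\m$ form a group $\Gamma(A)$. It acts on the right on the integrable elements of $\A^2_M\otimes\m$, and we write $\ve\cdot F=F^*\ve$. Its orbits are the deformations of the germ of $L$ over $A$.

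Our source of analytic families is the elliptic equation
\begin{equation}\label{ell}
\Delta\ve+\tfrac12d^*[\ve,\ve]=0 .
\end{equation}
On a smooth compact connected domain $Z$, its small solutions are parametrized holomorphically by their boundary values. We denote them by $\ve_Z(b)$, for $b\in\B_Z=C^{2,\gamma}(\del Z,\Lambda^2\oL)$.

\begin{lem}\label{analytic}
$\ve_Z$ is an analytic family on each compact subset of the interior of $Z$.
\end{lem}
\begin{proof}
We use the parameter trick (cf.\ \cite{An}). Take an analytic chart and trivialization around $x_0$, and a cut-off function $\chi$ with $\chi(x_0)=1$. Pull (\ref{ell}) back by $x\mapsto x+\chi(x)\lambda$. The resulting equation extends holomorphically to small $\lambda\in\C^{2n}$. By the implicit function theorem, its solution with boundary value $b$ is holomorphic in $(b,\lambda)$. For real $\lambda$, the value of this solution at $x_0$ is $\ve_Z(b)(x_0+\lambda)$.
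\end{proof}

To reach (\ref{ell}), we solve the \textsl{gauge equation}
\begin{equation}\label{gauge}
d^*(F_\xi^*\ve)+dd^*\xi=0
\end{equation}
for a section $\xi$ of $\oL$ with prescribed boundary values. By (\ref{var}), its linearization in $\xi$ at the origin is $\Delta$. If $\ve$ is integrable and $\xi$ solves (\ref{gauge}), then $F_\xi^*\ve$ is integrable and is annihilated by $dd^*$. So it solves (\ref{ell}).

\subsection{A local normal form}

Fix $x\in\del M$ and coordinates as in Lem.\ref{models}. Let $d_w$ be the exterior derivative in $w$, acting on holomorphic forms in $dw$. Given domains indexed by $s$, we call a bound \textsl{polynomial} if the norm of the output at level $s-\delta$ is at most $C\delta^{-c}$ times the norm of the input at level $s$. For smooth forms we allow a finite loss of derivatives. Cauchy's inequalities, interior elliptic estimates and the $L^2$ solution of $\delbar$ on bounded pseudoconvex domains \cite{Ho} all give polynomial bounds, and so do finite compositions of these.

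\begin{lem}\label{homotopy}
There is a neighbourhood $V$ of $x$ with the following property. Let $Z=\{r'\le0\}$, with $r'$ sufficiently $C^\infty$-close to $r$. Then every neighbourhood of $Z$ in $W$ contains increasing domains $\Omega_s\supset Z\cap\overline V$, $0<s<s_0$, with $\operatorname{dist}(\Omega_{s-\delta},\del\Omega_s)\ge\delta/C$, such that:
\begin{itemize}
\item[i)] There are linear operators $h$ and $\Pi$ from $\Omega_s$ to $\Omega_{s-\delta}$, with polynomial bounds, satisfying $d_wh+hd_w=1$ in degrees $1$ and $2$, and $hd_w=1-\Pi$ in degree $0$. The values of $\Pi$ are functions of $z$.
\item[ii)] In cases {\rm(E)} and $(-)$, holomorphic functions of $z$ on $\Omega_s$ extend, with bounds, to a neighbourhood of $\overline V$.
\end{itemize}
\end{lem}
\begin{proof}
(E) Take a box $V=V'\times(-c,c)$ with $r<0$ on $\overline{V'}\times\{-c\}$. Let $\Omega_s$ consist of the points whose real part lies in the box enlarged by $s$ and satisfies $r'<s$, and whose coordinates have imaginary parts of modulus less than $s$. The fibres over $z$ are rectangles containing $-c$. Take $h=\int_{-c}^w$. Both claims follow.

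($+$) Take a small ball $V$, and a convex $\psi\ge0$ that vanishes on $V$ and is large near the edge of the chart. For large $\Theta$, set
\[
\Omega_s=\{(r'+cr'^2+\psi)(z,\operatorname{Re}u)+\Theta(|w_0-\bar z|^2+|\operatorname{Im}u|^2)<s\}.
\]

($-$) Take $V=U\times U'$ with $U'$ small, and let $V_s$ be obtained by increasing both radii by $s$. For large $\Theta$, set
\[
\Omega_s=\{z\in V_s,\ r'(z)+\Theta|w-\bar z|^2<s\}.
\]
Here ii) is Hartogs' theorem in the variable $z'$.

In the last two cases $\Omega_s$ is pseudoconvex. Its projection to $z$ has convex fibres, and the fibrewise minimum of the defining function is a smooth section. Call the image $G_s$. It is a planar domain in case ($+$), and $G_s=V_s\cap\{r'<s\}$ in case ($-$). Call a form \textsl{admissible} if it is closed of degree $1$ or $2$, or exact of degree $3$.

\textsl{Step 1: admissible $(0,j)$-forms on $G_s$ have $\delbar$-primitives with polynomial bounds.} Only case ($-$) needs a proof. The slices $\zeta=\text{const}$ are close to a fixed shell between two strictly convex bodies in $\C^4$. This shell is $1$- and $2$-convex for $\delbar$, and has $H^{0,1}=H^{0,2}=0$ \cite{Sh}. By Lem.\ref{coercive}, minimal primitives of admissible forms on these slices are uniformly bounded in $L^2$.

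Take a partition of unity $\chi_k(\zeta)$ on balls of radius $\delta/C$ with centres $\zeta_k$. Let $P_k$ be the minimal solution operator on the slice of $G_{s-\delta/2}$ at $\zeta_k$. Let $\varphi_i$ be the component of highest degree $i$ in $d\bar z'$ of an admissible form $\varphi$. If $i\ge1$, then $\varphi_i$ is admissible on each slice. Subtracting $\delbar\sum_k\chi_kP_k\varphi_i$ therefore lowers $i$ on $G_{s-\delta}$, with polynomial bounds.

When $i=0$, the coefficients are holomorphic in $z'$. By Hartogs' theorem the form extends to a closed form on a product of balls, where we can solve.

\textsl{Step 2: admissible holomorphic forms $\varphi$ in $dw$ on $\Omega_s$ have holomorphic $d_w$-primitives with polynomial bounds.} Consider smooth forms on $\Omega_s$ modulo the ideal generated by the $dz_j$. The differential of this complex is $d_w+\delbar$. The linear retraction of the fibres onto the section preserves the ideal. So $\varphi$ is cohomologous to the pull-back of an admissible form on $G_s$, and Step 1 gives $\varphi=(d_w+\delbar)v$.

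The component of $v$ of highest antiholomorphic degree is $\delbar$-closed. If that degree is positive, write the component as $\delbar v'$, using pseudoconvexity, and subtract $(d_w+\delbar)v'$ from $v$. After at most two repetitions, $v$ is a holomorphic primitive.

\textsl{Step 3.} On exact $3$-forms, let $h$ give the primitive of minimal $L^2$-norm. Extend $h$ by continuity, and by zero on the orthogonal complement. In degree $2$, and then in degree $1$, let $h\varphi$ be the minimal primitive of the closed form $\varphi-hd_w\varphi$. In degree $0$, put $\Pi=1-hd_w$.
\end{proof}

\begin{lem}\label{normal}
Let $V$ and $Z$ be as above, and let $\ve$ be an analytic family on $Z$. There are an analytic family $\sigma$ on $\overline V$ and a holomorphic family of holomorphic symmetries $g(b)=(f(b),d\alpha(b))$ near $Z\cap\overline V$, with $f(0)=\mathrm{id}$ and $\alpha(0)=0$, such that at every integrable point of $\ve$,
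\[
g(b)^*\ve(b)=\sigma(b),\qquad\MC(\sigma(b))=0 .
\]
\end{lem}
\begin{proof}
In this proof we describe Lagrangians as graphs with respect to the Dirac complement $T^*\C^a\oplus D^c$, where $D^c$ is a constant Lagrangian complement of $D$. Forms are then forms in $dw$ with values in $\Lambda^\bullet D^c$. The differential is $d_w+d_D$, and the bracket adds degrees in $dw$.

Suppose that $\ve=\sigma+e$, where $\sigma$ is a section of $\Lambda^2D^c$ depending only on $z$. Initially $\sigma=0$. The operator $\nabla=d_D+[\sigma,\cdot]$ anticommutes with $d_w$. Put $q=\frac12[e,e]$, and let subscripts denote the degree in $dw$. Integrability reads
\begin{equation}\label{comps}
\begin{aligned}
d_we_2&=-q_3,& d_we_1+\nabla e_2&=-q_2,\\
d_we_0+\nabla e_1&=-q_1,&\qquad\MC(\sigma)+\nabla e_0&=-q_0 .
\end{aligned}
\end{equation}
Define
\[
\xi_1=he_2,\qquad\xi_0=h(e_1-\nabla\xi_1),\qquad\sigma'=\sigma+\Pi(e_0-\nabla\xi_0),
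\]
and $\xi=\xi_0+\xi_1$. Let $p=\sigma+e-(d_w+\nabla)\xi-\sigma'$. At integrable points, (\ref{comps}), Lem.\ref{homotopy} and $\nabla^2=[\MC(\sigma),\cdot]$ give
\begin{equation}\label{rest}
\begin{gathered}
p_2=-hq_3,\qquad p_1=-h(q_2+\nabla p_2),\\
p_0=-h\big(q_1+\nabla p_1-[\nabla e_0+q_0,\xi_1]\big).
\end{gathered}
\end{equation}

Use (\ref{Fxi}) with the flat metric of the chart. By (\ref{var}), $F_{-\xi}^*(\sigma+e)=\sigma'+p+p'$, where $p'$ is $-[e,\xi]$ plus the second order Taylor remainder in $\xi$. For \emph{all} $b$, we define $e'=p+p'$ with $p$ given by the right-hand sides of (\ref{rest}). Then $e'$ is holomorphic in $b$, and $F_{-\xi}^*(\sigma+e)=\sigma'+e'$ at integrable points.

Let $|\cdot|_s$ be the supremum norm on $\Omega_s$. If $|\sigma|_s\le1$ and $|e|_s\le\delta^c/C$, then
\[
|\xi|_{s-\delta}+|\sigma'-\sigma|_{s-\delta}\le C\delta^{-c}|e|_s,\qquad|e'|_{s-\delta}\le C\delta^{-c}|e|_s^2 .
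\]
These estimates do not use integrability. Iterate with $\delta_j=2^{-j-2}s$. For $b$ in a small ball, the errors decay like $\eta^{2^j}$ with $\eta<1$. So the normal forms, the composed maps and their one-form potentials converge uniformly on $\Omega_{s/4}$, and the limits are holomorphic in $b$. The identities at integrable points pass to the limit.

In case ($+$) we have $\Lambda^2D^c=0$, so $\sigma=0$. In the other cases $\sigma$ extends to $\overline V$ by Lem.\ref{homotopy} ii), and it remains integrable at integrable points by the identity theorem.
\end{proof}

\subsection{Global extension}

\begin{prop}\label{extend}
There is $s>0$ with the following property. For every analytic family $\ve$ on $M$, there is an analytic family $E$ of solutions of {\rm(\ref{ell})} on $M_s$ such that, at each integrable point $b$ of $\ve$, the element $E(b)$ is integrable and
\[
E(b)=\ve(b)\cdot\phi(b)\quad\text{near }M,\qquad\phi(b)\in\Gamma(A).
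\]
The construction of $\phi(b)$ commutes with passing to quotients of $A$.
\end{prop}
\begin{proof}
Cover $\del M$ by finitely many sets $V_\nu$ from Lem.\ref{homotopy}. Choose $\chi_\nu\in C_c^\infty(V_\nu)$, non-negative and with sum $1$ near $\del M$. Define $C_\nu$ by (\ref{bumps}), with $s$ so small that Lem.\ref{homotopy} applies to every $r_\nu$. These domains increase from $M$ to $M_s$ and do not depend on the family. It suffices to pass from $C_{\nu-1}$ to $C_\nu$.

Let $\ve$ be an analytic family on $C_{\nu-1}$, and take $g=(f,d\alpha)$ and $\sigma$ from Lem.\ref{normal}. Let $\chi\in C_c^\infty(V_\nu)$ equal $1$ on a neighbourhood $O$ of $\operatorname{supp}\chi_\nu$. In the local gauge where $H=0$, write $F_\xi=(f_\xi,B_\xi)$ and set
\[
F'_{b,\xi}=\Big(y\mapsto f(\chi(y)b)(f_\xi(y)),\ \ B_\xi+d\big(\chi f_\xi^*\alpha(b)\big)\Big).
\]
This equals $g(b)\circ F_\xi$ over $O$, and $F_\xi$ outside $\operatorname{supp}\chi$. So it is defined near all of $C_{\nu-1}$. It is exact, since it differs from $F_\xi$ by a homotopy and by the differential of a one-form, both supported in the chart.

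At integrable points, $F'^{\,*}_{b,\xi}\ve(b)$ and $F_\xi^*\sigma(b)$ agree over $O$ wherever both are defined. Patch them by a partition of unity. We obtain a holomorphic map $(b,\xi)\mapsto\ve^+(b,\xi)\in C^{2,\gamma}(Z)$, where $Z$ is a small smooth neighbourhood of $C_\nu$, and $\ve^+(0,\xi)=F_\xi^*0$.

By the implicit function theorem, the problem $d^*\ve^++dd^*\xi=0$, $\xi|_{\del Z}=0$, has a holomorphic solution $\xi(b)$. At integrable points, $\ve^+(b,\xi(b))$ is integrable and solves (\ref{ell}). It therefore coincides there with
\[
\ve_Z\big(\ve^+(b,\xi(b))|_{\del Z}\big),
\]
which is an analytic family on $C_\nu$ by Lem.\ref{analytic}. The element $\phi(b)$ is the product of the symmetries $F'_{b,\xi(b)}$ over all the steps. Its coefficients are smooth by elliptic regularity.
\end{proof}

\section{Proof of the main result}

\subsection{A finite-dimensional family}

By Prop.\ref{germs}, the differential graded Lie algebra $\A_M$ has second cohomology $H^2(M)$, and its third cohomology lies in $H^3(M)$. Let $t$ denote coordinates on $H^2(M)$. The formal Kuranishi construction \cite{GM} gives power series $\he\in\A_M^2[[t]]$ and $\widehat\kappa\in H^3(\A_M)[[t]]$. The linear term of $\he$ is closed with class $t$. If $I$ is the ideal generated by the components of $\widehat\kappa$, and classes are represented by closed forms, then
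\begin{equation}\label{formal}
\MC(\he)\equiv\widehat\kappa\mod(t)I .
\end{equation}
Put $R=\C[[t]]/I$ and $A_N=R/(t)^N$.

Let $\mathcal Z$ be the space of germs along $M$ of sections of $\T X_\C$ whose $\oL$-component is closed. By (\ref{var}), these are the infinitesimal symmetries of $L$. Call $v\in\mathcal Z$ \textsl{liftable} if it is the constant term of an infinitesimal symmetry of $\he$ over $R$.

\begin{lem}\label{lift}
There is a finite-dimensional space $\fa\subset\A^1_M$ of closed and co-closed forms such that every element of $\mathcal Z$ is the sum of an element of $\fa$ and a liftable element.
\end{lem}
\begin{proof}
A section $u$ of $L$ lifts to $u+\iota_u\he$, and an exact form $d\phi$ lifts to $d_{\he}\phi$. So it remains to consider classes in $H^1=H^1(\A_M)$.

By the homological perturbation lemma, the complex $(\A_M\widehat\otimes R,d_{\he})$ is homotopy equivalent over $R$ to a complex $(H^\bullet(\A_M)\widehat\otimes R,\theta)$. The equivalence reduces to the identity on cohomology at $t=0$. The module $H^2(M)\otimes R$ is Noetherian. Hence the submodule generated by $\theta(H^1)$ has finitely many generators $\theta a_i$, with $a_i\in H^1$.

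For $v\in H^1$, write $\theta v=\sum c_i\theta a_i$ with $c_i\in R$. Then $v-\sum c_ia_i$ is a cocycle, so $v-\sum c_i(0)a_i$ is liftable. Let $\fa$ be spanned by representatives of the $a_i$. Solving a Dirichlet problem for functions makes these representatives co-closed.
\end{proof}

\begin{prop}\label{envelope}
There is an analytic family $\ve(y)$ on $M$, parametrized by a finite-dimensional space, with the following property. For each $N$, there is a point $y_N$ over $A_N$ such that $\ve(y_N)$ lies in the $\Gamma(A_N)$-orbit of $\he$.
\end{prop}
\begin{proof}
Choose small $0<s_1<s_2<s_3$ and put $Z_i=M_{s_i}$. We require that $\fa$ be defined on $Z_3$, that $Z_3$ be $2$-convex with $H^2(Z_3)\cong H^2(M)$, and that $s_3$ be less than the number in Prop.\ref{extend}. Let $\B=\B_{Z_1}$ and $\ve=\ve_{Z_1}$. Let $E$ be the extension of this family, and let $\ve'$ and $E'$ be the derivatives at $0$.

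\textsl{Step 1: a compact self-map.} Let $\mathsf N$ be the Neumann operator of $Z_3$. For $b\in\B$ and $a\in\fa$, solve (\ref{gauge}) for $E(b)$ on $Z_2$ with boundary values
\[
\xi|_{\del Z_2}=(a-d^*\mathsf NE'b)|_{\del Z_2}.
\]
Put $T(b,a)=(F_\xi^*E(b))|_{\del Z_1}$. This defines a holomorphic germ $T:\B\times\fa\to\B$, whose derivative at $0$ is compact by interior estimates.

If $b$ is an integrable point, then so is $T(b,a)$, and
\[
\ve(T(b,a))=\ve(b)\cdot\phi(b,a),\qquad\phi(b,a)=\phi(b)\circ F_\xi .
\]
We need two facts about the linearization.
\begin{itemize}
\item[(i)] The derivative of $\xi$ in the direction $a\in\fa$ is $a$, because $\Delta a=0$.
\item[(ii)] If $\ve'x$ is exact near $M$, then the derivative of $T$ vanishes on $(x,0)$.
\end{itemize}
To prove (ii), note that $x$ is an integrable point over the dual numbers. So $E'x$ is closed on $Z_3$ and exact near $M$, hence exact on $Z_3$. Thus $\xi=-d^*\mathsf NE'x$ satisfies $E'x+d\xi=0$ and $d^*\xi=0$. It is therefore the solution of the linearized gauge problem, and (ii) follows.

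The equation $T(b,a)=b$ is Fredholm. So its solutions, including those over Artin algebras, lie in a finite-dimensional complex submanifold of $\B\times\fa$. We take $y$ to be a coordinate on this submanifold. It remains to find, over $A=A_N$, a solution with $\ve(b)$ in the orbit of $\he$.

\textsl{Step 2: a starting point.} Over $A$, the element $\he$ is defined on some smooth neighbourhood $Z$ of $M$. Solving (\ref{gauge}) order by order moves it to an integrable point of $\ve_Z$. Apply Prop.\ref{extend} to $\ve_Z$ and take boundary values on $\del Z_1$. This gives $b\in\B\otimes\m$ and $\mu\in\Gamma(A)$ with $\ve(b)=\he\cdot\mu$.

\textsl{Step 3: induction.} We construct $b$, $a\in\fa\otimes\m$, $\mu$, and an element $\beta\in\Gamma(A)$ fixing $\he$, such that
\begin{equation}\label{induct}
\ve(b)=\he\cdot\mu,\qquad\mu\,\phi(b,a)\,\mu^{-1}\equiv\beta\mod\m^k .
\end{equation}
For $k=1$, use Step 2 with $a=0$ and $\beta=1$. Given (\ref{induct}) for $k$, put
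\[
b'=T(b,a),\qquad\mu'=\beta^{-1}\mu\,\phi(b,a).
\]
Then $\ve(b')=\he\cdot\mu'$, and $\mu'\equiv\mu$ modulo $\m^k$. So near $M$, the difference $\ve(b')-\ve(b)$ vanishes modulo $\m^k$ and is exact modulo $\m^{k+1}$. By analytic continuation to $Z_1$,
\begin{equation}\label{fixed}
T(b,a)=b'\equiv b\mod\m^k .
\end{equation}

By (ii), we have $T(b',a)\equiv T(b,a)=b'$ modulo $\m^{k+1}$. Hence $\mu'\phi(b',a)\mu'^{-1}$ fixes $\he$ modulo $\m^{k+1}$. It is also congruent to $\beta$ modulo $\m^k$. It therefore equals $\beta F_v$ modulo $\m^{k+1}$, for some $v\in\mathcal Z\otimes\m^k$.

By Lem.\ref{lift}, we can write $v\equiv a'+\widetilde v$ modulo $\m^{k+1}$. Here $a'\in\fa\otimes\m^k$, and $\widetilde v$ is an infinitesimal symmetry of $\he$ over $A$ with coefficients in $\m^k$. Let $\beta'$ be the product of $\beta$ and the flow of $\widetilde v$; it fixes $\he$. Elements that are trivial modulo $\m^k$ are central modulo $\m^{k+1}$. So by (i), the quadruple $(b',a-a',\mu',\beta')$ satisfies (\ref{induct}) for $k+1$.

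Once $\m^k=0$, equation (\ref{fixed}) says that $T(b,a)=b$.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{family}
There is an analytic family $\ve_t$ on $M$, parametrized by $H^2(M)$, such that
\begin{equation}\label{key}
\ve_t|_M=t+dv(t)+O(|t|^2),\qquad|\MC(\ve_t)|_{C^1(X')}\le C|\kappa(t)| .
\end{equation}
Here $X'$ is a neighbourhood of $M$, the map $v:H^2(M)\to\A^1(M)$ is linear, and $\kappa(t)=\pi_3(\MC(\ve_t)|_M)$. Moreover, $\MC(\ve_t)$ vanishes modulo the ideal of $\kappa$.
\end{prop}
\begin{proof}
Take $\ve(y)$ from Prop.\ref{envelope}. View $\MC(\ve(y))$ as a holomorphic map into a Banach space of bounded holomorphic sections. Its compositions with continuous linear functionals generate an ideal $(f_1,\dots,f_p)\subset\C\{y\}$. Cartan's theorem on division with bounds \cite{Ho} gives $\|\MC(\ve(y))\|\le C\sum|f_j(y)|$ near $0$.

Let $\kappa_i(y)$ be the components of $\pi_3\MC(\ve(y))$. Consider the finite analytic system
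\begin{equation}\label{system}
f_j(y)=\sum_ic_{ji}\,\kappa_i(y),\qquad\pi_2\ve(y)=t,
\end{equation}
for unknown series $y(t)$ and $c_{ji}(t)$, with $y(0)=0$.

We claim that it is solvable modulo $(t)^N$ for every $N\ge2$. Lift $y_N$ to a polynomial. Then $f_j(y_N)\in I+(t)^N$. The obstruction to lifting an integrable element from $A_N$ to $\C[[t]]/((t)I+(t)^N)$ is the cohomology class of $\MC$ of any lift, and it is invariant under $\Gamma(A_N)$. So by (\ref{formal}), $\kappa(y_N)$ is congruent modulo $(t)I+(t)^N$ to the image of $\widehat\kappa$ in $H^3(M)$. Since $H^3(\A_M)\to H^3(M)$ is injective, Nakayama's lemma gives
\[
I+(t)^N=(\kappa_i(y_N))+(t)^N .
\]
This solves the first equation. We also have $\pi_2\ve(y_N)=t+O(|t|^2)$, so a change of the coordinates $t$ solves the second. The claim follows.

The system (\ref{system}) amounts to countably many polynomial equations in the countably many coefficients of $y$ and $c_{ji}$. By the claim, they generate a proper ideal. The residue field at a maximal ideal containing it has countable dimension over $\C$, so it equals $\C$. Thus (\ref{system}) has a formal solution. By Artin's theorem \cite{Ar}, an analytic system with a formal solution has a convergent solution with the same constant terms. Let $y(t)$ be such a solution, and set $\ve_t=\ve(y(t))$.

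The inequality in (\ref{key}) and the last assertion follow from (\ref{system}). Since $\pi_3d=0$, we have $\kappa(t)=O(|t|^2)$. Hence the linear term of $\ve_t$ is closed, and its harmonic part is $t$.
\end{proof}

\subsection{Completeness}

\begin{prop}\label{complete}
Let $\ve_t\in\A^2(X')$ be any holomorphic family satisfying {\rm(\ref{key})}. Then part 3) of Thm.\ref{main} holds for it.
\end{prop}
\begin{proof}
Fix a small integrable $\ve\in\A^2(M)$. For $x=(\xi,t)$, with $\xi$ a real section of $\T M$, put
\[
e(x)=F_\xi^*\ve_t-\ve .
\]
This is a nonlinear differential operator of order one in $\xi$. We want a smooth zero.

Fix $k>n+2$ and a small $\eta>0$, and consider $\ve$ and $x$ with $\|\ve\|_{k+2},\|x\|_{k+2}\le\eta$. Each constant below depends on finitely many derivatives of $\ve$. Only finitely many constants enter the smallness conditions, so these conditions hold on a $C^\infty$-neighbourhood of $\ve=0$.

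\textsl{Step 1: the obstruction is controlled by the error.} Since $\ve$ is integrable, and since $\MC$ transforms as a tensor under symmetries, (\ref{key}) gives
\begin{equation}\label{bianchi}
d_\ve e+\tfrac12[e,e]=\MC(F_\xi^*\ve_t)=\MC(\ve_t)|_M+O(\eta|\kappa(t)|).
\end{equation}
Apply $\pi_3$. We have $\pi_3de=0$, and integration by parts bounds $\pi_3[\ve,e]$ by $C\eta(\|e\|+\|e\|_\del)$. This bounds $|\kappa(t)|$, and (\ref{bianchi}) then bounds $d_\ve e$:
\begin{equation}\label{apriori}
|\kappa(t)|+\|d_\ve e\|\le C\eta(\|e\|+\|e\|_\del)+C\|e\|_k^2 .
\end{equation}
This step needs only $\|x\|_{k+1}\le C\eta$.

\textsl{Step 2: the correction.} Let $Q$ be the spectral projection of $\square_\ve$ for the eigenvalues below a small fixed $\lambda>0$. By Lem.\ref{coercive}, $\pi_2$ is uniformly bounded below on $\operatorname{Im}Q$. Taking adjoints, $Q:H^2(M)\to\operatorname{Im}Q$ has a uniformly bounded right inverse.

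The map $\vartheta\dot t=D_te\,\dot t-d_\ve v(\dot t)$ differs from the inclusion of $H^2(M)$ by $O(\eta)$. So there is $\dot t$ with $|\dot t|\le C\|e\|$ such that $\varphi=e+\vartheta\dot t$ satisfies $Q\varphi=0$. Solve $\square_\ve\psi=\varphi$ with $Q\psi=0$, and put
\[
\Xi=-d_\ve^*\psi-v(\dot t),\qquad\omega=d_\ve^*d_\ve\psi .
\]
Then
\[
e+D_te\,\dot t+d_\ve\Xi=\omega .
\]
We have $\omega\in\ker d_\ve^*$. Also $Q\omega=0$, because $d_\ve^*d_\ve$ preserves the eigenspaces of $\square_\ve$. The spectral theorem and (a) therefore give
\begin{equation}\label{omega}
\|\omega\|+\|\omega\|_\del\le C\|d_\ve\omega\| .
\end{equation}

Projection along $L_{\ve+e}$ is a real isomorphism $\T M\to\oL$. Let $\dot\xi$ be the real section for which $\Lambda\dot\xi$ projects to $\Xi$, and put $\dot x=(\dot\xi,\dot t)$. By (b) and the usual estimates for products and compositions,
\begin{equation}\label{tame}
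\|\dot x\|\le C\|e\|,\quad\|\dot x\|_{k+1}\le C\|e\|_{k+1},\quad\|e\|_l+\|\dot x\|_l\le C_l(1+\|x\|_{l+1}).
\end{equation}

\textsl{Step 3: the new error is quadratic.} Let $e^+=e(x+\dot x)$. By (\ref{var}), (\ref{chain}), the first equality in (\ref{bianchi}) and Taylor's formula,
\[
\|e^+\|_k\le C\|e\|_{k+1},\qquad\|e^+-\omega\|_1\le C\|e\|_{k+1}^2 .
\]
Combine this with (\ref{omega}), and with (\ref{apriori}) at the point $x+\dot x$:
\[
\|e^+\|+\|e^+\|_\del\le C\|d_\ve e^+\|+C\|e\|_{k+1}^2\le C\eta(\|e^+\|+\|e^+\|_\del)+C\|e\|_{k+1}^2 .
\]
For small $\eta$ we conclude that
\begin{equation}\label{quad}
\|e(x+\dot x)\|\le C\|e(x)\|_{k+1}^2 .
\end{equation}

\textsl{Step 4: iteration.} We follow Moser \cite{Ms}. Let $S_\theta$ be smoothing operators on $M$, acting as the identity on $t$. They are uniformly bounded in each Sobolev norm, with $\|S_\theta x\|_{l+1}\le C_l\theta\|x\|_l$ and $\|(1-S_\theta)x\|_1\le C_l\theta^{1-l}\|x\|_l$. Set
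\[
x_0=0,\qquad x_{j+1}=x_j+S_{\theta_j}\dot x_j,\qquad\theta_{j+1}=\theta_j^{3/2},\qquad e_j=e(x_j).
\]
Assume that $\theta_0$ is large and $\|\ve\|\le\theta_0^{-1}$. We show by induction that $\|e_j\|\le\theta_j^{-1}$ and $\|x_j\|_{k+2}\le\eta$.

By (\ref{tame}), step $i$ multiplies $1+\|x\|_{l+1}$ by at most $C_l\theta_i$. Since $\prod_{i<j}\theta_i\le\theta_j^2$, we get
\[
\|e_j\|_l+\|\dot x_j\|_l\le C_l\theta_j^3
\]
for every $l$, with constants independent of $j$ and of $\theta_0\ge2$. Interpolating between the norms of order $0$ and $40l$ gives
\begin{equation}\label{decay}
\|e_j\|_l+\|\dot x_j\|_l\le C_l\theta_j^{-9/10}\quad\text{for every }l .
\end{equation}
Hence $\|x_{j+1}\|_{k+2}\le C\theta_0^{-9/10}\le\eta$. By (\ref{quad}) and (\ref{decay}),
\[
\|e_{j+1}\|\le C\|e_j\|_{k+1}^2+C\|(1-S_{\theta_j})\dot x_j\|_1\le C\theta_j^{-9/5}\le\theta_{j+1}^{-1}.
\]
This completes the induction.

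By (\ref{decay}), $x_j$ converges in $C^\infty$ to a zero $(\xi,t)$ of $e$. By (\ref{apriori}), $\kappa(t)=0$. As $\ve\to0$ we may let $\theta_0\to\infty$, and then (\ref{decay}) shows that $(\xi,t)\to0$.
\end{proof}

\noindent\textsl{Proof of Thm.\ref{main}.} Take the family of Prop.\ref{family}. Part 1) and the statement about the Kodaira--Spencer map follow from (\ref{key}). Part 3) is Prop.\ref{complete}.

For formal versality, let $A'\to A$ be a small extension of Artin algebras with kernel $J$. Let $t\in K(A)$, and let $\ve'$ be an integrable lift of $\ve_t$ near $M$. For any lift $t'$ of $t$, we have $\MC(\ve_{t'})=d(\ve_{t'}-\ve')$. Hence $\kappa(t')=0$, so $t'\in K(A')$ and $\ve_{t'}-\ve'$ is closed. By Prop.\ref{germs}, we can change $t'$ by an element of $H^2(M)\otimes J$ so that this difference is exact near $M$. Then $\ve'$ and $\ve_{t'}$ are related by an element of $\Gamma(A')$ that is trivial over $A$. This proves part 2). \qed

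\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\bibitem{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962).
\bibitem{AH} A. Andreotti and C. D. Hill, \emph{E. E. Levi convexity and the Hans Lewy problem. Part II: vanishing theorems}, Ann. Scuola Norm. Sup. Pisa 26 (1972), 747--806.
\bibitem{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{Ar} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968).
\bibitem{Ba} M. Bailey, \emph{Local classification of generalized complex structures}, J. Differential Geom. 95 (2013).
\bibitem{BCL} M. Bailey, G. R. Cavalcanti and J. L. van der Leer Dur\'an, \emph{A neighbourhood theorem for submanifolds in generalized complex geometry}, arXiv:1906.12069.
\bibitem{BK} J. Bingener, with S. Kosarew, \emph{Lokale Modulr\"aume in der analytischen Geometrie}, Vieweg, 1987.
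\bibitem{CP} V. Cort\'es and P. N. Pilatus, \emph{Deformations of generalized complex structures on $\mathcal G$-flat transitive Courant algebroids}, arXiv:2609.35640.
\bibitem{Do} A. Douady, \emph{Le probl\`eme des modules locaux pour les espaces $\C$-analytiques compacts}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
\bibitem{FK} O. Forster and K. Knorr, \emph{Konstruktion verseller Familien kompakter komplexer R\"aume}, Lecture Notes in Math. 705, Springer, 1979.
\bibitem{GM} W. M. Goldman and J. J. Millson, \emph{The homotopy invariance of the Kuranishi space}, Illinois J. Math. 34 (1990).
\bibitem{GS} X. Gong and Z. Shi, \emph{Global Newlander--Nirenberg theorem on domains with finite smooth boundary in complex manifolds}, arXiv:2410.09334.
\bibitem{Gu} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. 174 (2011).
\bibitem{Ha} R. S. Hamilton, \emph{Deformation of complex structures on manifolds with boundary. I. The stable case}, J. Differential Geom. 12 (1977).
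\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem{Ki} G. K. Kiremidjian, \emph{On deformations of complex compact manifolds with boundary}, Pacific J. Math. 54 (1974), 177--190.
\bibitem{Ku} M. Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. 75 (1962).
\bibitem{vL} J. L. van der Leer Dur\'an, \emph{Hodge decompositions for Lie algebroids on manifolds with boundary}, Math. Ann. 382 (2022).
\bibitem{LWX} Z.-J. Liu, A. Weinstein and P. Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. 45 (1997).
\bibitem{Mo} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958).
\bibitem{Ms} J. Moser, \emph{A new technique for the construction of solutions of nonlinear differential equations}, Proc. Nat. Acad. Sci. U.S.A. 47 (1961).
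\bibitem{Sh} M.-C. Shaw, \emph{Global solvability and regularity for $\delbar$ on an annulus between two weakly pseudoconvex domains}, Trans. Amer. Math. Soc. 291 (1985).
\end{thebibliography}

\end{document}
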